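# On the size of the projective ordinals and the level of long projective well-orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\boldsymbol\delta^1_n$ be the supremum of the lengths of $\mathbf\Delta^1_n$ prewellorderings of the reals. We prove an Easton-type theorem for these ordinals. Let $\aleph_1=\lambda_1<\aleph_2=\lambda_2<\lambda_3<\cdots$ be any cardinals of uncountable cofinality in $\mathbf L$. Then a ccc extension of $\mathbf L$ satisfies

(1) $\boldsymbol\delta^1_n=\lambda_n$ for all $n\ge1$.

These conditions on a strictly increasing sequence of cardinals are also necessary.

Our second result concerns well-orderings. For any $n\ge3$ and any $\kappa\ge\aleph_2$ of uncountable cofinality, a ccc extension of $\mathbf L$ satisfies

(2) $2^{\aleph_0}=\kappa$, and the reals have a lightface $\varDelta^1_n$ well-ordering but no boldface $\mathbf\Delta^1_{n-1}$ well-ordering.

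This solves a problem of Kanovei and Lyubetsky. Both results rest on a transfer theorem which reduces projective truth in the extension to a back-and-forth analysis in the ground model. No large cardinals are used.

*MSC:* 03E15, 03E35, 03E45.

## 1. Introduction and preliminaries

### 1.1. The main results

The *projective ordinal* $\boldsymbol\delta^1_n$ is the supremum of the lengths of $\mathbf\Delta^1_n$ prewellorderings of the reals. It measures how much of the size of the continuum can be witnessed at the $n$th projective level. ZFC proves $\boldsymbol\delta^1_1=\aleph_1$ and $\boldsymbol\delta^1_2\le\aleph_2$. Our first theorem shows that from the third level on, the values can be prescribed one by one.

**Theorem 1.1** (1st main theorem). *In $\mathbf L$, let $\langle\lambda_n\rangle_{n\ge1}$ be a strictly increasing sequence of cardinals of uncountable cofinality, with $\lambda_1=\aleph_1$ and $\lambda_2=\aleph_2$. Let $\kappa\ge\sup_n\lambda_n$ be a cardinal of uncountable cofinality. Then there is a ccc generic extension of $\mathbf L$ in which $2^{\aleph_0}=\kappa$ and $\boldsymbol\delta^1_n=\lambda_n$ for all $n\ge1$.*

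The second theorem places the first well-ordering of a large continuum at a given level. An *$\omega_2$-chain* of a relation $\prec$ is a sequence $\langle y_\xi\rangle_{\xi<\omega_2}$ such that $y_\xi\prec y_\eta$ whenever $\xi<\eta$.

**Theorem 1.2** (2nd main theorem). *Let $n\ge3$, and let $\kappa\ge\aleph_2$ be a cardinal of uncountable cofinality in $\mathbf L$. Then there is a ccc generic extension of $\mathbf L$ in which $2^{\aleph_0}=\kappa$ and:*

1. *there is a lightface $\varDelta^1_n$ well-ordering of the reals;*
2. *no asymmetric relation in $\mathbf\Sigma^1_{n-1}\cup\mathbf\Pi^1_{n-1}$ has an $\omega_2$-chain, so neither class contains a well-ordering of the reals;*
3. *every $\mathbf\Sigma^1_{n-1}$ set has cardinality at most $\aleph_1$ or exactly $\kappa$, while there are $\mathbf\Delta^1_n$ sets of all cardinalities up to $\kappa$.*

### 1.2. Comments on Theorem 1.1

The hypotheses are necessary. Suppose that the $\boldsymbol\delta^1_n$ form a strictly increasing sequence of cardinals. The first two are then $\aleph_1$ and $\aleph_2$. Each has uncountable cofinality, because countably many $\mathbf\Delta^1_n$ prewellorderings can be placed end to end. Each is at most $2^{\aleph_0}$, because there are only $2^{\aleph_0}$ projective relations.

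So the theorem describes all strictly increasing sequences of cardinals that can occur. For example, each of the following is consistent with ZFC, if ZFC is consistent:

- $\boldsymbol\delta^1_n=\aleph_n$ for all $n\ge1$;
- $\boldsymbol\delta^1_n$ is a singular cardinal for all $n\ge3$;
- every $\boldsymbol\delta^1_n$ has the aleph index that it has under the axiom of determinacy [10], so that $\boldsymbol\delta^1_3=\aleph_{\omega+1}$, $\boldsymbol\delta^1_4=\aleph_{\omega+2}$, and so on.

The closest earlier result is due to Harrington [6]. He made the continuum arbitrarily large while keeping a $\Delta^1_3$ well-ordering of the reals, so ZFC puts no bound on $\boldsymbol\delta^1_3$. In such a model, all $\boldsymbol\delta^1_n$ with $n\ge3$ lie strictly between $2^{\aleph_0}$ and its successor. Large cardinals, in contrast, impose bounds: Martin proved $\boldsymbol\delta^1_3\le\aleph_3$ if every real has a sharp [17].

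The main work in Theorem 1.1 is to prove exact *upper* bounds at all levels in one model.

### 1.3. Comments on Theorem 1.2

Kanovei and Lyubetsky [15] showed that the strength of countable choice, dependent choice and comprehension depends on the projective level and on parameters. They also found models in which a well-ordering of the reals first appears at a given level [14]. Those models satisfy CH. In the last section of [15] they ask for such models in which CH fails. Theorem 1.2 provides them, with any possible value of the continuum above $\aleph_1$.

The level $n=3$ goes back to Harrington [6]. See [4] and [8] for later $\Delta^1_3$ well-orderings with large continuum.

Hoffelner and Müller [9] force over the inner model with $m$ Woodin cardinals. They obtain $\mathrm{MA}_{\omega_1}$, a $\Delta^1_{m+3}$ well-ordering, and measurability of all $\mathbf\Sigma^1_{m+2}$ sets. This gives models of the requested kind from large cardinals. Theorem 1.2 needs only ZFC.

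### 1.4. Brief review of the methods involved

The models in [14, 15] follow an idea of Harrington [5]. The forcing is built in $\mathbf L$ by an induction of length $\omega_1$ which is itself generic up to a fixed level. We proceed differently. Our forcing has the same simple definition for all levels, and the level is determined by a structure on its index set.

The following ingredients are borrowed.

- The two layers of almost disjoint coding [13] that make a set of reals $\Pi^1_2$ come from Harrington [6]; see also [18].
- The use of Suslin trees to make the coding real a $\varPi^1_2$ singleton follows Jensen and Johnsbråten [12] and Harrington [6].
- The trees with alternating labels are the back-and-forth trees of computable structure theory [1, 7]. Attaching them to tuples is a form of Marker's extension [16].
- Our transfer theorem is a projective analogue of the analysis of generic copies of countable structures in [2].
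- We also use the Kunen–Martin argument, and Kunen's method of interchanging isomorphic names.

### 1.5. The structure of the paper

Chapter 2 introduces the index structures, called *frames*. Chapter 3 defines the forcing and shows that a relation placed at height $k$ in a frame becomes $\varSigma^1_{k+2}$. Chapter 4 proves the transfer theorem, which hides such a relation from the lower levels. Chapters 5 and 6 prove the two main theorems. Chapter 7 lists some questions.

### 1.6. Prerequisites

We use the following classical facts; see [11, 19].

- $\Sigma^1_2$ formulas are absolute between transitive models of ZFC with the same ordinals.
- A set of reals is $\Pi^1_2$ iff it is $\Pi_1$ over $\mathrm{HC}$, with the same real parameters.
- A well-founded $\mathbf\Sigma^1_1$ relation has countable rank.
- A $\mathbf\Sigma^1_2$ set is a union of $\aleph_1$ Borel sets.

**Proposition 1.3** (Jensen; see [3]). *In $\mathbf L$ there are pairwise disjoint normal Suslin trees $T_j\subseteq\mathbf L_{\omega_1}$, $j<\omega$, such that every finite product of distinct $T_j$ is ccc. The function sending $(j,\gamma)$ to the first $\gamma$ levels of $T_j$, with their order, is $\Sigma_1$ over $\mathbf L_{\omega_1}$.*

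One takes cones above distinct elements of one level of a free Suslin tree, built from $\diamondsuit$ by $<_{\mathbf L}$-least choices. Normality includes that each element splits and has extensions on all higher levels.

Let $D$ be the disjoint union of $\omega_1\times\omega^{<\omega}$ and the trees $T_j$. In $\mathbf L$, fix pairwise almost disjoint infinite sets $e_d\subseteq\omega$, $d\in D$, such that $d\mapsto e_d$ is $\Sigma_1$ over $\mathbf L_{\omega_1}$. In any model with $\omega_1=\omega_1^{\mathbf L}$, this function and the function in Proposition 1.3 are $\Delta_1$ over $\mathrm{HC}$.

**Blanket assumption.** The ground model $\mathbf V$ is either $\mathbf L$ or its extension by a forcing with Knaster's property. Hence $\omega_1=\omega_1^{\mathbf L}$, and finite products of distinct $T_j$ are ccc in $\mathbf V$. We fix a cardinal $\kappa\ge\aleph_2$ with $\kappa^{\aleph_0}=\kappa$ in $\mathbf V$.

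## 2. Frames

Here we define the index set of the forcing and prove its extension property. **We argue in $\mathbf V$.**

### 2.1. Points, nodes and labels

Let $M$ be a set of size $\kappa$, whose elements are called *points*. Let $I$ be the least set of formal terms that includes $M$ and is closed under two rules.

- If $k\ge1$, $t<\omega$ and $u,v\in I$, then $[k,t,u,v]\in I$. This term is a *root*. It has *height* $k$ and *parents* $u,v$, in this order.
- If $u$ is a root or a child, of height $j>0$, and $\gamma<\kappa$, then $[u,\gamma]\in I$. This term is a *child* of $u$. It has height $j-1$ and the single parent $u$.

Roots and children are called *nodes*. The *ancestors* of a term are the term itself, its parents, their parents, and so on. There are finitely many of them.

A set $J\subseteq I$ is *closed* if it contains the parents of its elements. A closed set $J$ is *full* if it also contains every root whose parents are in $J$. Every countable set is included in a countable full set.

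**Definition 2.1.** A *frame* is a family of relations $R^k_t\subseteq I\times I$, for $k\ge1$ and $t<\omega$. It gives each node a *label*, $0$ or $1$, as follows.

- The root $[k,t,u,v]$ has label $1$ iff $(u,v)\in R^k_t$.
- The child $[u,\gamma]$ has label $0$ iff $u$ has label $1$ and $\gamma$ is odd.

Thus every node of positive height has $\kappa$ children labelled $1$. If its own label is $1$, it also has $\kappa$ children labelled $0$. If its label is $0$, it has no child labelled $0$.

The *kind* of a term is a natural number recording whether it is a point, a root or a child. For a root it also records $k$ and $t$. For a child it records the height and, **only if the height is $0$**, the label.

An *isomorphism* is a bijection between closed sets that preserves kinds and parents. It is *$i$-faithful* if it preserves the labels of all nodes of height at most $i$. Every isomorphism is $0$-faithful.

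### 2.2. The extension lemma

**Lemma 2.2.** *Let $i\ge0$, and suppose that $R^j_t\subseteq M\times M$ for all $j\le i+1$ and all $t$. Let $J\subseteq K$ be countable closed sets, and let $h$ be an $(i+1)$-faithful isomorphism with domain $J$. Let $g:K\cap M\to M$ be an injection that agrees with $h$ on $J\cap M$ and preserves each $R^j_t$, $j\le i+1$, in both directions.*

*Then $h\cup g$ extends to an $i$-faithful isomorphism $h'$ with domain $K$. The images of the children in $K\setminus J$ can be chosen outside any given set of size less than $\kappa$.*

*Proof.* Define $h'$ on the nodes of $K\setminus J$ one at a time, parents first. We maintain two requirements. Labels at heights at most $i$ are preserved, and a node of height $i+1$ with label $1$ has an image with label $1$. Both hold on $J$.

A root $[j,t,u,v]$ must go to $[j,t,h'u,h'v]$. If $j\le i+1$, its label is preserved, by the assumptions on $R^j_t$ and $g$.

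Now let $v$ be a child of $u$. If $v$ has height greater than $i$, send it to an unused child of $h'u$ with label $1$.

If $v$ has height at most $i$, send it to an unused child of $h'u$ with the same label as $v$. There are $\kappa$ such children. This is clear for label $1$. If $v$ has label $0$, then $u$ has label $1$ and height at most $i+1$, so $h'u$ has label $1$ too.

The map stays injective because a root is determined by its kind and its parents. ∎

**Remark 2.3.** Let $E\subseteq J$ be closed, and suppose that every root in $J$ with parents in $E$ belongs to $E$. Then each element of $J\setminus E$ has an ancestor outside $E$ that is a point or a child of an element of $E$. So if an isomorphism sends these points and children outside a closed set $K$, it sends all of $J\setminus E$ outside $K$.

## 3. The forcing

Fix a frame. We attach a generic real $x_v$ to each $v\in I$, and make the set of these reals $\Pi^1_2$ in a definable parameter.

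### 3.1. Conditions

Fix a recursive injective coding $\ulcorner\cdots\urcorner$ of finite sequences of natural numbers. A function $c:I\times\omega\to\omega$ determines reals $x_v\in\omega^\omega$ by recursion on terms:
$$x_v(l)=\ulcorner \mathrm{kind}(v),\ c(v,l),\ x_{u_1}(l),\dots,x_{u_s}(l)\urcorner, \tag{3.1}$$
where $u_1,\dots,u_s$ are the parents of $v$ and $s\le2$. From $x_v$ one can compute the kind of $v$ and the reals of its parents.

**Definition 3.1.** A condition $p\in\mathbb P$ consists of:

- a number $m_p<\omega$ and a string $\sigma_p\in2^{m_p}$;
- a finite closed set $S_p\subseteq I$ and a function $c_p:S_p\times m_p\to\omega$, which by (3.1) determine strings $x^p_v\in\omega^{m_p}$ for $v\in S_p$;
- a finite partial function $w_p$ from $\omega_1\times\omega^{\le m_p}$ to $2$;
- a finite set $A_p\subseteq\omega_1\times S_p$;
- a finite set $B_p\subseteq\bigcup_{i<m_p}T_{2i+\sigma_p(i)}$ which meets each tree in a chain.

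We say that $p$ *protects* $d\in D$ if $d\in B_p$ or $w_p(d)=1$.

Put $q\le p$ if $m_q\ge m_p$, every other component of $q$ includes the corresponding component of $p$, and:

(i) if $(\alpha,v)\in A_p$ and $m_p<l\le m_q$, then $w_q(\alpha,x^q_v{\restriction}l)=0$;

(ii) if $p$ protects $d$, then $\sigma_q(i)=0$ for all $i\in e_d$ with $m_p\le i<m_q$.

Clauses (i) and (ii) are void when $m_q=m_p$. We can always increase $m_p$ by one: append $0$ to $\sigma_p$, extend $c_p$ arbitrarily, and add the zeros required by (i). These zeros concern strings too long to occur in $\operatorname{dom}w_p$. We may append $1$ instead if $m_p$ lies in no $e_d$ with $d$ protected.

### 3.2. The chain condition and subforcings

**Lemma 3.2.** *$\mathbb P$ is ccc. If $i<m_p$, then $p$ forces that $T_{2i+1-\sigma_p(i)}$ has no cofinal branch.*

*Proof.* Consider $\aleph_1$ conditions. By the $\Delta$-system lemma, we may assume that they have the same $m$ and $\sigma$, that their functions $c$ are pairwise compatible, and that their functions $w$ are pairwise compatible. The product of the trees $T_{2i+\sigma(i)}$, $i<m$, is ccc. So for two of the conditions, the union of the sets $B$ meets each tree in a chain. Their componentwise union extends both.

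No extension of $p$ uses the tree $T=T_{2i+1-\sigma_p(i)}$. The same argument therefore shows that $\{q:q\le p\}\times T$ is ccc. Hence $p$ forces that $T$ is ccc. A cofinal branch of a normal tree would give an uncountable antichain. ∎

For closed $J$, let $\mathbb P_J=\{p:S_p\subseteq J\}$. Define $p{\restriction}J\in\mathbb P_J$ by deleting the terms outside $J$ from $S_p$, $c_p$ and $A_p$.

**Lemma 3.3.** *$\mathbb P_J$ is a complete subforcing of $\mathbb P$.*

*Proof.* If $p\le q$ and $q\in\mathbb P_J$, then $p{\restriction}J\le q$. So it suffices to show that any $q\in\mathbb P_J$ with $q\le p{\restriction}J$ is compatible with $p$.

Let $r$ have the same $m,\sigma,B$ as $q$. Put $S_r=S_q\cup S_p$ and $A_r=A_q\cup A_p$. Let $c_r$ extend $c_q\cup c_p$. For $v\in S_p\setminus J$ and $m_p\le l<m_q$, choose $c_r(v,l)$, parents first, so large that $x^r_v(l)$ occurs in no string mentioned in $\operatorname{dom}w_q$.

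The pairs $(\alpha,x^r_v{\restriction}l)$ with $(\alpha,v)\in A_p$, $v\notin J$ and $m_p<l\le m_q$ then lie outside $\operatorname{dom}w_q$. Let $w_r$ extend $w_q$ by the value $0$ at these pairs. Then $r\le p$ and $r\le q$. ∎

A *nice name* for a real consists of countable maximal antichains $\mathcal A_l$, $l<\omega$, with a value of the $l$th digit assigned to each member of $\mathcal A_l$. By Lemma 3.2, every real has a nice name. Every nice name is a $\mathbb P_J$-name for some countable closed $J$; we then say that $J$ *supports* it.

An isomorphism $h:J\to J'$ induces an isomorphism of $\mathbb P_J$ onto $\mathbb P_{J'}$, because (3.1) refers only to kinds and parents. So $h$ acts on conditions and names supported by $J$.

### 3.3. The generic objects

Let $G\subseteq\mathbb P$ be generic over $\mathbf V$. Let $z$, $c$, $w$ and $B$ be the unions of the components $\sigma_p$, $c_p$, $w_p$ and $B_p$ for $p\in G$. We identify $z\in2^\omega$ with a subset of $\omega$.

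By density, $c$ and $w$ are total and the reals $x_v$ are pairwise distinct. Also, $B\cap T_{2i+z(i)}$ is a cofinal branch for every $i$. Since $|\mathbb P|=\kappa=\kappa^{\aleph_0}$, we have $2^{\aleph_0}=\kappa$ in $\mathbf V[G]$.

**Lemma 3.4.** *The set $z\cap e_d$ is finite iff some member of $G$ protects $d$. Moreover, a condition $p$ belongs to $G$ iff all of the following hold:*

- *$\sigma_p\subset z$, and $x^p_v\subset x_v$ for all $v\in S_p$;*
- *$z\cap e_d\subseteq m_p$ whenever $p$ protects $d$;*
- *$z\cap e_d$ is infinite whenever $w_p(d)=0$;*
- *$z\cap e_{(\alpha,x_v\restriction l)}$ is infinite whenever $(\alpha,v)\in A_p$ and $l>m_p$.*

*Proof.* If $p\in G$ protects $d$, then $z\cap e_d\subseteq m_p$ by (ii). If $p$ does not protect $d$, then almost disjointness lets us extend $\sigma_p$ by a $1$ at an arbitrarily large element of $e_d$. This proves the first claim. It follows that members of $G$ have the four properties.

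Suppose that $p$ has these properties, and let $q\in G$. Take $m=\max(m_p,m_q)$ and the unions of the components $S$, $A$ and $B$ of $p$ and $q$. Together with suitable finite parts of the actual $z$, $c$ and $w$, these form a common extension of $p$ and $q$. Thus $p$ is compatible with every member of $G$, and so $p\in G$. ∎

### 3.4. Definability

Put $X=\{x_v:v\in I\}$.

**Lemma 3.5.** *In $\mathbf V[G]$, the set $\{z\}$ is $\varPi^1_2$ and the set $X$ is $\varPi^1_2(z)$.*

*Proof.* Consider the following property of $y\in2^\omega$: for every $i$, the set
$$\{d\in T_{2i+y(i)}:y\cap e_d\text{ is finite}\}$$
is a chain meeting every level. This property is $\Pi_1$ over $\mathrm{HC}$. The real $z$ has it by Lemma 3.4, and no other real has it by Lemma 3.2.

Next we claim that
$$y\in X\iff\text{for every }\alpha<\omega_1\text{, the set }\{l:w(\alpha,y{\restriction}l)=1\}\text{ is finite}. \tag{3.2}$$
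This suffices, since $w(d)=1$ iff $z\cap e_d$ is finite.

For each $\alpha$ and $v$, some $p\in G$ has $(\alpha,v)\in A_p$. So the implication from left to right follows from (i).

For the converse, let $\dot y$ be a nice name with antichains $\mathcal A_l$. Choose $\alpha<\omega_1$ that is mentioned in no member of any $\mathcal A_l$. Let $p$ force $\dot y\notin X$. There are $l>m_p$, $s\in\omega^l$ and $q\le p$ such that:

- $m_q\ge l$, and $s\ne x^q_v{\restriction}l$ for all $v\in S_p$;
- $q$ extends a member of each $\mathcal A_i$, $i<l$, and these members decide $\dot y{\restriction}l=s$.

Obtain $q'$ from $q$ by setting $w_{q'}(\alpha,s)=1$, overwriting the old value if there is one. Then $q'\le p$, because $l>m_p$ and $s$ differs from the strings $x^q_v{\restriction}l$ with $v\in S_p$. Also $q'$ extends the same members of the $\mathcal A_i$ as $q$, since they do not mention $\alpha$.

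Hence $q'$ forces $w(\alpha,\dot y{\restriction}l)=1$. As $m_p$ can be made arbitrarily large, density shows that the right side of (3.2) fails for $\dot y$. ∎

**Corollary 3.6.** *In $\mathbf V[G]$, for each $k\ge1$, the set*
$$\widehat R^k=\{(t,x_u,x_v):(u,v)\in R^k_t\}$$
*is lightface $\varSigma^1_{k+2}$.*

*Proof.* Let $\Lambda_j$ be the set of all $x_u$ such that $u$ is a node of height $j$ with label $1$. A node of positive height has label $1$ iff it has a child with label $0$. Labels at height $0$ can be read from the kind. Hence $\Lambda_1$ is $\varSigma^1_3(z)$.

For $j\ge1$, we have $y\in\Lambda_{j+1}$ iff there is $y'\in X\setminus\Lambda_j$ which has the kind of a child of height $j$ and has $y$ as the real of its parent. By induction, $\Lambda_j$ is $\varSigma^1_{j+2}(z)$.

Finally, $(t,x,x')\in\widehat R^k$ iff some $y\in\Lambda_k$ has the kind of a root with indices $k,t$ and has $x,x'$ as the reals of its parents. The parameter $z$ is removed by an existential quantifier, since $\{z\}$ is $\varPi^1_2$. ∎

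## 4. The transfer theorem

Corollary 3.6 bounds complexity from above. This chapter gives the matching tool for bounding it from below. **We argue in $\mathbf V$.**

**Definition 4.1.** A *back-and-forth system* is a sequence $H_0,\dots,H_N$ of sets of isomorphisms between countable closed sets, with two properties.

- Each $H_i$ is closed under inverses.
- If $h\in H_{i+1}$ and $K\supseteq\operatorname{dom}h$ is countable and closed, then $h$ extends to a member of $H_i$ with domain $K$.

**Theorem 4.2** (transfer theorem). *Let $H_0,\dots,H_N$ be a back-and-forth system, and let $h\in H_i$ have domain $J$. Let $p\in\mathbb P_J$, and let $\vec\tau$ be a finite tuple of nice names supported by $J$. Then for every $\Sigma^1_{i+2}$ or $\Pi^1_{i+2}$ formula $\varphi$,*
$$p\Vdash_{\mathbb P}\varphi(\vec\tau)\iff hp\Vdash_{\mathbb P}\varphi(h\vec\tau).$$

*Proof.* We use induction on $i$.

Let $i=0$. By Lemma 3.3 and Shoenfield absoluteness, $p$ forces $\varphi(\vec\tau)$ in $\mathbb P$ iff it does so in $\mathbb P_J$. The same holds for $hp$ and $\mathbb P_{h[J]}$. Since $h$ is an isomorphism of these subforcings, the claim follows.

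Now let $h\in H_{i+1}$, and let $\varphi$ be $\exists y\,\psi$, where $\psi$ is $\Pi^1_{i+2}$. Suppose that some $q\le p$ forces $\varphi(\vec\tau)$. By the maximal principle, there is a nice name $\dot\nu$ such that $q\Vdash\psi(\vec\tau,\dot\nu)$.

Choose a countable closed $K\supseteq J\cup S_q$ supporting $\dot\nu$, and extend $h$ to $h'\in H_i$ with domain $K$. By the inductive hypothesis, $h'q\Vdash\psi(h\vec\tau,h'\dot\nu)$. Thus $h'q\le hp$ and $h'q\Vdash\varphi(h\vec\tau)$.

With $q=p$, this shows that $p\Vdash\varphi(\vec\tau)$ implies $hp\Vdash\varphi(h\vec\tau)$. With arbitrary $q\le p$, it shows that $hp\Vdash\neg\varphi(h\vec\tau)$ implies $p\Vdash\neg\varphi(\vec\tau)$. Apply both conclusions to $h^{-1}$ to get the converses. ∎

## 5. Proof of the first main theorem

For each $n\ge3$, the frame will contain many unrelated prewellorderings of each length below $\lambda_n$, placed at height $n-2$. With a real parameter, each of them is $\mathbf\Delta^1_n$. We must show that no $\mathbf\Delta^1_n$ relation can assemble them into a prewellordering of length $\lambda_n$.

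### 5.1. The model

First we arrange the second level. In $\mathbf L$, let $\mathbb Q$ be the finite support product, over all $W\subseteq\omega_1$, of the almost disjoint forcings [13] which add a real $y_W$ with
$$\alpha\in W\iff y_W\cap e_{(\alpha,\varnothing)}\text{ is finite}.$$
The factors are $\sigma$-centered. So $\mathbb Q$ has Knaster's property, and it has size $\aleph_2$.

Let $\mathbf V$ be a $\mathbb Q$-generic extension of $\mathbf L$. In $\mathbf V$ we have $2^{\aleph_0}=\aleph_2$, and $\nu^{\aleph_0}=\nu$ for every cardinal $\nu\ge\aleph_2$ of uncountable cofinality.

Now work in $\mathbf V$. A *place* is a tuple $(k,\alpha,\gamma,\beta)$ with
$$k\ge1,\qquad \beta<\alpha<\lambda_{k+2},\qquad \gamma<\lambda_{k+2}.$$
Let $M$ consist of $\kappa$ points at each place. We call $k$ the *sort* and $\beta$ the *position* of the place and of its points. The points with given $k,\alpha,\gamma$ form a *component* of *length* $\alpha$.

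Put $v\le_k v'$ if $v,v'$ lie in one component of sort $k$ and the position of $v$ is at most that of $v'$. We use the same notation for places. Define the frame by
$$R^k_0={\le_k},\qquad R^k_1=(M\times M)\setminus{\le_k},\qquad R^k_t=\varnothing\ \text{ for }t\ge2.$$

Our model is the $\mathbb P$-generic extension $\mathbf V[G]$. It is a ccc extension of $\mathbf L$ in which $2^{\aleph_0}=\kappa$.

### 5.2. Lower bounds

Let $W\in\mathbf L$ code a well-ordering of $\omega_1$. This well-ordering is $\Delta_1$ over $\mathrm{HC}$ in the parameter $y_W$. Pull it back along the map that sends each code of a countable ordinal to that ordinal, and every other real to $0$. The result is a $\mathbf\Delta^1_2$ prewellordering of the same length. Hence $\boldsymbol\delta^1_2=\aleph_2$ in $\mathbf V[G]$.

Let $n=k+2\ge3$. The set $\{x_v:v\in M\}$ is $\varPi^1_2(z)$. By Corollary 3.6, the relation $\{(x_v,x_{v'}):v\le_kv'\}$ is therefore $\mathbf\Delta^1_n$.

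Given $0<\alpha<\lambda_n$, take a point $v_0$ of position $0$ in a component of sort $k$ and length $\alpha$. The set $\{x_v:v_0\le_kv\}$ is $\mathbf\Delta^1_n$ and is prewellordered in length $\alpha$. Put all other reals in one class below it. This shows that $\boldsymbol\delta^1_n\ge\lambda_n$.

### 5.3. Three lemmas

**We argue in $\mathbf V$.** Fix $n=k+2\ge3$, and write $\lambda=\lambda_n$.

For $i<k$, let $H_i$ consist of the $i$-faithful isomorphisms between countable closed sets that preserve the sorts of all points and the places of the points of sort at most $i$.

**Lemma 5.1.** *$H_0,\dots,H_{k-1}$ is a back-and-forth system.*

*Proof.* Closure under inverses is clear. Let $h\in H_{i+1}$ and let $K\supseteq\operatorname{dom}h$ be countable and closed. Extend $h$ injectively to the points of $K$, preserving sorts, and preserving places for sorts at most $i+1$. This extension preserves $\le_j$ for $j\le i+1$. Apply Lemma 2.2. ∎

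Let $E$ be a countable full set. A component of sort $k$ is *anchored* if it meets $E$,and *free* otherwise. The same words apply to its points. Two closed sets $J,K\supseteq E$ are *independent* if $J\cap K=E$ and no free component meets both.

**Lemma 5.2.** *Let $J,K\supseteq E$ be closed, with $J$ countable and $|K|<\lambda$. There is a label-preserving isomorphism $\pi$ of $I$ onto itself such that:*

- *$\pi$ is the identity on $E$, and $\pi[J]$ and $K$ are independent;*
- *$\pi$ permutes the free components, preserving lengths and positions;*
- *$\pi$ preserves the places of all points that are not free.*

*Proof.* There are $\lambda$ free components of each length. Permute them, preserving lengths and positions, so that those meeting $J$ go to components missing $K$. Within each of the remaining places, permute the $\kappa$ points so that the points of $E$ are fixed and the other points of $J$ go outside $K$. The resulting permutation of $M$ preserves every $\le_j$.

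Extend it to $I$ by
$$\pi[j,t,u,v]=[j,t,\pi u,\pi v],\qquad \pi[u,\gamma]=[\pi u,s_u(\gamma)],$$
where each $s_u$ is a parity-preserving permutation of $\kappa$. For $u\in E$, choose $s_u$ so that the children of $u$ in $E$ are fixed and its other children in $J$ go outside $K$. For other $u$, take the identity.

Labels are preserved, and $\pi[J]\cap K=E$ by Remark 2.3. ∎

The last lemma is a form of the Kunen–Martin theorem.

**Lemma 5.3.** *Let $\mu$ be an infinite cardinal, $Y$ a discrete space of size at most $\mu$, and $N$ a countable set. Let $\lhd$ be a relation on $Y^N$ that is a union of at most $\mu$ projections of closed subsets of spaces $Y^N\times Y^N\times Y^{N'}$, with $N'$ countable. Suppose that there are $f_\xi\in Y^N$, $\xi<\mu^+$, with $f_\xi\lhd f_\eta$ whenever $\xi<\eta$. Then $\lhd$ has an infinite descending sequence.*

*Proof.* Descending sequences, together with witnesses for their steps, correspond to the branches of a tree on $\mu$. Ill-foundedness of this tree is absolute, so we may collapse $\mu$ to $\omega$. In the extension, the same definition gives a $\mathbf\Sigma^1_1$ relation with a chain of length $\omega_1$. Such a relation is not well-founded. ∎

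### 5.4. Upper bounds

**Theorem 5.4.** *In $\mathbf V[G]$, every $\mathbf\Delta^1_n$ prewellordering has length less than $\lambda$.*

*Proof.* Suppose otherwise. Then there are a condition $p$, a nice name $\dot\rho$ and a $\Pi^1_{n-1}$ formula $\psi$ such that $p$ forces that
$$y\prec y'\iff\exists\nu\ \psi(y,y',\nu,\dot\rho)$$
defines the strict part of a prewellordering of length at least $\lambda$.

Choose a countable full $E\supseteq S_p$ supporting $\dot\rho$. Let $Y$ be the set of places of anchored points. There are countably many anchored components, and $\operatorname{cf}\lambda>\omega$, so $|Y|<\lambda$. Put $\mu=\max(|Y|,\lambda_{n-1})$. Then $\mu^+\le\lambda$.

We shall find names that $p$ forces to form an infinite $\prec$-descending sequence.

**Step 1: independent names.** For each $\xi<\mu^+$, choose a nice name $\dot y_\xi$ which $p$ forces to have rank $\xi$. Let $J_\xi\supseteq E$ be a countable closed set supporting it.

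A map $\pi$ as in Lemma 5.2 induces an automorphism of $\mathbb P$ that fixes $p$ and $\dot\rho$. So $p$ also forces that $\pi\dot y_\xi$ has rank $\xi$. Applying the lemma by recursion on $\xi$, we may assume that the sets $J_\xi$ are pairwise independent. Since the ranks increase,
$$p\Vdash\dot y_\xi\prec\dot y_\eta\quad\text{for }\xi<\eta. \tag{5.1}$$

**Step 2: thinning out.** There are at most $\lambda_{n-1}$ places of sorts less than $k$, and $\lambda_{n-1}^{\aleph_0}=\lambda_{n-1}\le\mu$. So we can pass to a subsequence of length $\mu^+$, keeping (5.1), for which the following holds.

There are a countable closed $J\supseteq E$, a nice name $\dot y$ supported by $J$, and isomorphisms $\vartheta_\xi:J\to J_\xi$ with $\vartheta_\xi\dot y=\dot y_\xi$. Each $\vartheta_\xi$ is the identity on $E$. It preserves labels, sorts, the relation $\le_k$ in both directions, and the places of points of sort less than $k$.

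For $\xi<\eta$, choose a countable closed $K_{\xi\eta}\supseteq J_\xi\cup J_\eta$ and a nice name $\dot\nu_{\xi\eta}$ supported by it, such that
$$p\Vdash\psi(\dot y_\xi,\dot y_\eta,\dot\nu_{\xi\eta},\dot\rho). \tag{5.2}$$

**Step 3: a descending sequence of places.** Write $K^*$ for the set of anchored points of a set $K$. A point is anchored iff it is $\le_k$-comparable with a point of $E$. Hence $\vartheta_\xi$ maps $J^*$ onto $J_\xi^*$.

Call $F:K^*_{\xi\eta}\to Y$ *admissible* if it sends each point of $E^*$ to its own place and preserves $\le_k$ in both directions. For $f,f'\in Y^{J^*}$, put $f\lhd f'$ if there are $\xi<\eta$ and an admissible $F:K^*_{\xi\eta}\to Y$ such that
$$f=F\circ\vartheta_\xi,\qquad f'=F\circ\vartheta_\eta\qquad\text{on }J^*.$$

For fixed $\xi,\eta$, this condition defines the projection of a closed set. That projection depends only on the isomorphism type of the countable structure
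$$(K^*_{\xi\eta},\ \le_k,\ \vartheta_\xi{\restriction}J^*,\ \vartheta_\eta{\restriction}J^*).$$
There are at most $2^{\aleph_0}\le\mu$ such types.

Let $f_\xi(v)$ be the actual place of $\vartheta_\xi(v)$. Then $f_\xi\lhd f_\eta$ for $\xi<\eta$. By Lemma 5.3, there are $f^m\in Y^{J^*}$ with $f^{m+1}\lhd f^m$ for all $m<\omega$.

**Step 4: new names.** For each $m$, define an injection $J\cap M\to M$ as follows.

- Points of $E$, and points of sorts other than $k$, are fixed.
- An anchored point $v\notin E$ goes to a point at the place $f^m(v)$.
- Each free component meeting $J$ is assigned its own free component of length $\omega_1\cdot\omega_1$. Points of $J$ at the $i$th place occupied by $J$, where $i<\omega_1$, go to position $\omega_1\cdot(i+1)$ of the assigned component.

This map preserves all relations $\le_j$ in both directions. Apply Lemma 2.2, with $i=k$ and $h$ the identity on $E$, to extend it to a $k$-faithful isomorphism $\vartheta^m:J\to J^m$.

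After composing with maps from Lemma 5.2, we may assume that the sets $J^m$ are pairwise independent. This changes neither the places of the non-free points nor the positions of the free ones. Put $\dot y^m=\vartheta^m\dot y$.

**Step 5: transfer.** Fix $m$, and let $\xi<\eta$ and $F$ witness $f^{m+1}\lhd f^m$. By independence on both sides,
$$h=(\vartheta^{m+1}\circ\vartheta_\xi^{-1})\cup(\vartheta^m\circ\vartheta_\eta^{-1})$$
is a $k$-faithful isomorphism of $J_\xi\cup J_\eta$ onto $J^{m+1}\cup J^m$. It is the identity on $E$.

We extend $h$ to a sort-preserving injection $g$ on the points of $K_{\xi\eta}$.

- A point of sort less than $k$ goes to a point at the same place.
- An anchored point $v$ goes to a point at the place $F(v)$. This agrees with $h$, by the choice of $F$.
- Let $C$ be a free component meeting $J_\xi\cup J_\eta$. It meets just one of the two sets, and $h$ sends the $i$th place occupied by that set to position $\omega_1\cdot(i+1)$ of a component $C'$. Different $C$ give different $C'$. The set $K_{\xi\eta}$ occupies only countably many further places of $C$. Map those lying in the $i$th gap increasingly into the interval $(\omega_1\cdot i,\ \omega_1\cdot(i+1))$ of $C'$.
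- Each other free component meeting $K_{\xi\eta}$ is assigned its own unused free component of length $\omega_1\cdot\omega_1$. Its occupied places are mapped there increasingly.
- Points of sort greater than $k$ go to any unused points of the same sort.

Each place has $\kappa$ points, so $g$ can be taken injective. It preserves $\le_j$ in both directions for all $j\le k$.

By Lemma 2.2, $h\cup g$ extends to a $(k-1)$-faithful isomorphism $h'$ with domain $K_{\xi\eta}$. Thus $h'\in H_{k-1}$. The formula $\psi$ is $\Pi^1_{(k-1)+2}$, so Lemma 5.1, Theorem 4.2 and (5.2) give
$$p\Vdash\psi(\dot y^{m+1},\dot y^m,h'\dot\nu_{\xi\eta},\dot\rho).$$

Hence $p\Vdash\dot y^{m+1}\prec\dot y^m$ for every $m$. But $p$ forces that $\prec$ is well-founded, a contradiction. ∎

By Section 5.2 and Theorem 5.4, $\boldsymbol\delta^1_n=\lambda_n$ in $\mathbf V[G]$ for all $n$. ∎ (Theorem 1.1)

## 6. Proof of the second main theorem

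Let $\mathbf V=\mathbf L$ and $k=n-2$. We write a well-ordered list of names for all reals into the frame at height $k$. The names depend on the frame, so the frame is built in $\omega_1$ stages.

### 6.1. The model

Let $M=\omega_1\times\kappa$, ordered lexicographically by $<$. For $\delta<\omega_1$, let $I_\delta$ consist of the terms whose ancestors in $M$ all belong to $\delta\times\kappa$. These sets are closed and increasing. Every countable subset of $I$ lies in one of them.

Put $R^j_t=\varnothing$ for $j\ne k$. The first coordinate of a pair in $R^k_t$ will always be a point. At stage $\delta$ we specify the pairs whose first coordinate lies in $\{\delta\}\times\kappa$.

Before stage $\delta$, the labels on $I_\delta$ are already determined, and hence so is $\mathbb P_{I_\delta}$. List all nice $\mathbb P_{I_\delta}$-names for reals as $\dot y_a$, $a\in\{\delta\}\times\kappa$. For each such $a$, choose the following objects.

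- A maximal antichain $\mathcal B_a$ among the conditions in $\mathbb P_{I_\delta}$ that force $\dot y_a\ne\dot y_b$ for all $b<a$. It is countable, and may be empty.
- A sequence $\langle v_{a,t}\rangle_{t<\omega}$ in $I_\delta\cup\{a\}$ that lists every term occurring in the conditions of $\dot y_a$ and $\mathcal B_a$.
- A real $\chi_a\in2^\omega$ that codes $\dot y_a$ and $\mathcal B_a$, with each term replaced by an index $t$ for it. It also codes the countably many sets $e_d$ needed to test these conditions by Lemma 3.4.

The test in Lemma 3.4 is arithmetical. So, with a uniform method of coding, there is a single arithmetical formula $\Theta$ such that for every generic $G$,
$$\Theta\bigl(\chi_a,z,\langle x_{v_{a,t}}\rangle_{t<\omega},y\bigr)\iff G\cap\mathcal B_a\ne\varnothing\ \text{ and }\ y=\dot y_a^G. \tag{6.1}$$

To finish the stage, put exactly these pairs into the frame, for $a\in\{\delta\}\times\kappa$ and $t<\omega$:
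$$(a,b)\in R^k_0\ \text{ for }b<a,\qquad (a,v_{a,t})\in R^k_{3t+1},\qquad (a,a)\in R^k_{3t+2+\chi_a(t)}.$$

Our model is the $\mathbb P$-generic extension $\mathbf L[G]$ for the resulting frame. It satisfies $2^{\aleph_0}=\kappa$.

### 6.2. Item 1: the well-ordering

Every real $y\in\mathbf L[G]$ equals $\dot y_a^G$ for some $a$. Let $a(y)$ be the least such point. By Lemma 3.3 and the choice of $\mathcal B_a$, it is the only $a$ for which the right side of (6.1) holds.

Therefore $x=x_{a(y)}$ iff there are $\chi\in2^\omega$ and a sequence of reals $\langle x^t\rangle_{t<\omega}$ such that $\Theta(\chi,z,\langle x^t\rangle_{t<\omega},y)$ holds and, for all $t$,
$$(3t+1,x,x^t)\in\widehat R^k\quad\text{and}\quad(3t+2+\chi(t),x,x)\in\widehat R^k.$$
By Lemma 3.5 and Corollary 3.6, this is a $\varSigma^1_n$ relation of $x$ and $y$.

Now put $y\prec y'$ iff $a(y)<a(y')$. This is a well-ordering of the reals, and
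$$y\prec y'\iff(0,x_{a(y')},x_{a(y)})\in\widehat R^k.$$
So $\prec$ is $\varSigma^1_n$. Being a linear order of all reals, it is $\varDelta^1_n$.

### 6.3. Item 2: no long chains at the previous level

For $i<k$, let $H_i$ now consist of all $i$-faithful isomorphisms between countable closed sets. The relations $R^j_t$ are empty for $j<k$. So $H_0,\dots,H_{k-1}$ is a back-and-forth system by Lemma 2.2.

Let $\varphi$ be a $\Sigma^1_{n-1}$ or $\Pi^1_{n-1}$ formula. Suppose that $p$ forces that $\varphi(\cdot,\cdot,\dot\rho)$ is asymmetric and has an $\omega_2$-chain. Choose nice names $\dot u_\xi$, $\xi<\omega_2$, for the members of the chain. Let $J_\xi\supseteq S_p$ be a countable closed set supporting $\dot u_\xi$ and $\dot\rho$.

By CH in $\mathbf L$, we may thin out so that:

$(*)$ the sets $J_\xi$ form a $\Delta$-system with kernel $E$, and for all $\xi,\eta$ there is a label-preserving isomorphism $J_\xi\to J_\eta$ which is the identity on $E$ and sends $\dot u_\xi$ to $\dot u_\eta$.

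The isomorphism $J_0\to J_1$ and its inverse together form a member of $H_{k-1}$ with domain $J_0\cup J_1$. It fixes $p$ and $\dot\rho$, and it interchanges $\dot u_0$ and $\dot u_1$.

Since $n-1=(k-1)+2$, Theorem 4.2 applies. So $p$ forces both $\varphi(\dot u_0,\dot u_1,\dot\rho)$ and $\varphi(\dot u_1,\dot u_0,\dot\rho)$, contrary to asymmetry.

### 6.4. Item 3: cardinalities

Initial segments of the well-ordering in item 1 are $\mathbf\Delta^1_n$ sets of all cardinalities up to $\kappa$.

For $n=3$ the claim about $\mathbf\Sigma^1_{n-1}$ sets is classical, so let $n\ge4$. Let $\psi$ be a $\Pi^1_{n-2}$ formula, and suppose that $p$ forces that
$$Z=\{y:\exists\nu\,\psi(y,\nu,\dot\rho)\}$$
has at least $\aleph_2$ elements.

Choose nice names $\dot u_\xi,\dot\nu_\xi$, $\xi<\omega_2$, such that $p$ forces $\psi(\dot u_\xi,\dot\nu_\xi,\dot\rho)$ and forces the $\dot u_\xi$ to be distinct. Arrange $(*)$ as before, with $J_\xi$ also supporting $\dot\nu_\xi$.

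A root in $J_0$ with parents in $E$ is fixed by the isomorphism onto $J_1$, so it belongs to $E$. Thus Remark 2.3 applies. Extend the identity on $E$ by Lemma 2.2, $\kappa$ times in succession, each time using new points and children. This gives maps $h_\gamma\in H_{k-2}$, $\gamma<\kappa$, with domain $J_0$, whose ranges pairwise intersect in $E$.

By Theorem 4.2, $p$ forces $h_\gamma\dot u_0\in Z$ for every $\gamma$. For $\gamma\ne\gamma'$, there is an isomorphism of $J_0\cup J_1$ onto $h_\gamma[J_0]\cup h_{\gamma'}[J_0]$ that fixes $E$ pointwise and sends $\dot u_0,\dot u_1$ to $h_\gamma\dot u_0,h_{\gamma'}\dot u_0$. It belongs to $H_0$, so $p$ forces $h_\gamma\dot u_0\ne h_{\gamma'}\dot u_0$.

Hence $p$ forces $|Z|=\kappa$. ∎ (Theorem 1.2)

## 7. Final remarks and questions

Theorem 5.4 is a statement about prewellorderings, and it fails for arbitrary well-founded relations. In the model of Chapter 5, the strict part of $\le_{n-2}$ gives a well-founded $\mathbf\Delta^1_n$ relation of rank $\lambda_n$. Linearity enters the proof in Step 1, where it lets us move each name separately and still keep (5.1).

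Strict increase of the sequence is used in Step 2, to fix the places of the lower sorts. Our results therefore leave open the case of repeated values.

**Problem 7.1.** Can $\boldsymbol\delta^1_n=\boldsymbol\delta^1_{n+1}$ for some $n\ge3$? Can all $\boldsymbol\delta^1_n$, $n\ge3$, be equal?

The two main theorems use different frames. The frame of Chapter 6 does not have the automorphisms needed in Lemma 5.2.

**Problem 7.2.** Given $n\ge4$, can $\boldsymbol\delta^1_3,\dots,\boldsymbol\delta^1_{n-1}$ be prescribed freely in a model with a $\varDelta^1_n$ well-ordering of the reals?

**Problem 7.3.** Which of the sequences in Theorem 1.1 are compatible with Martin's axiom?
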